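# Every motive is a Milnor fiber of a rational function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be an algebraically closed field of characteristic zero. A rational function $f$ has a motivic Milnor fiber $S_{f,\mathrm x,c}$ at each indeterminacy point $\mathrm x$ and each value $c$, and by a theorem of Raibaut this motive is zero for almost all $c$. We prove that there is no other constraint. Up to a power of $\mathbb L$, every finitely supported map from $k$ to the monodromic Grothendieck ring is $c\mapsto S_{f,0,c}$, with $f$ the quotient of a cubic polynomial by a quadratic form. The proof uses an algorithm which makes any polynomial deformation of a singularity stably equivalent to a pencil, without moving the singular point. For isolated singularities, this shows that the equality of the topological and motivic bifurcation sets in all dimensions is equivalent to the motivic triviality of all $\mu$-constant families.

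## Introduction

Consider $f=P/Q$, with $P$ and $Q$ in $k[x_1,\dots,x_d]$, and a common zero $\mathrm x$ of $P$ and $Q$. Over $\mathbb C$, Gusein-Zade, Luengo and Melle-Hernández [7, 8] attached to each value $c$ a Milnor fiber $F_{\mathrm x,c}$ with a monodromy. They also introduced the finite set $\mathscr B^{\rm top}_{f,\mathrm x}$ of values near which $f$ is not a trivial fibration.

Building on Denef–Loeser [4] and Guibert–Loeser–Merle [6], Raibaut [13] (see also [10]) lifted $F_{\mathrm x,c}$ to a class $S_{f,\mathrm x,c}$ in the monodromic Grothendieck ring $\mathcal M^{\hat\mu}$. He proved that the set $\mathscr B^{\rm mot}_{f,\mathrm x}$ of values with $S_{f,\mathrm x,c}\neq0$ is finite. For $d=2$, Cassou-Noguès and Raibaut [3] computed these classes by the Newton algorithm. They deduced that $\mathscr B^{\rm top}_{f,\mathrm x}=\mathscr B^{\rm mot}_{f,\mathrm x}$ when the curves of the pencil have isolated singularities.

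In this article the number of variables is arbitrary, and we determine which classes occur. For regular functions there are restrictions: for instance the Lefschetz number of the monodromy is $0$ or $1$ [1]. Theorem 3.3 says that rational functions have none. The motivic bifurcation set in $k$ and the Milnor fibers over it can all be prescribed, up to one common power of $\mathbb L$. One can even ask that $\deg P\le 3$, that $Q$ is a quadratic form, and that $f$ has no critical point on $\{Q\ne0\}$. In particular, all monodromy zeta functions occur, and Hodge theory does not detect $\mathscr B^{\rm mot}_{f,\mathrm x}$ (Corollary 3.4).

The second ingredient is Theorem 1.2: after adding a nondegenerate quadratic form, every deformation of a singularity along a section is linear in the parameter. Linear $\mu$-constant deformations, studied by Parusiński [12], are therefore stably as general as arbitrary polynomial ones. Theorem 4.2 draws the consequence for bifurcation sets. We do not decide whether the equality of [3] holds for isolated singularities in every dimension. We only prove that it is equivalent to a statement on all $\mu$-constant families, and we reduce it to pencils spanned by a cubic and a quadric.

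Lowering degrees with new variables is a classical idea: see [2] for polynomial maps and [14] for stable equivalence of singularities. Our computations use the motivic volume of Hrushovski–Kazhdan [9], in the form given by Nicaise–Payne [11].

## 1. Linearization algorithm

We write $z=(z_1,\dots,z_n)$. A *deformation* is a polynomial $F\in (z)^2k[z,t]$. Thus the origin is a singular point of $F(\cdot,c)$ for every $c\in k$.

**Definition 1.1.** Let $F$ be a deformation, and write $F=\sum_i z_iB_i$ with $B_i\in(z)k[z,t]$. Consider the monomials $t^az^b$, with $b\ne0$, which divide $t^2z_1$ or a monomial of some $B_i$. Let $m_1,\dots,m_r$ be those different from $z_1,\dots,z_n$, ordered by total degree.

We introduce variables $u_1,\dots,u_r,w_1,\dots,w_r$, and we put $\langle m_j\rangle=u_j$ and $\langle z_i\rangle=z_i$. We define
$$
e_j=\begin{cases}u_j-t\,\langle m_j/t\rangle&\text{if $t$ divides $m_j$,}\\ u_j-z_i\langle m_j/z_i\rangle&\text{otherwise, where $z_i$ is the first variable dividing $m_j$.}\end{cases}
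$$
Let $\ell_i(z,u)$ be the linear form obtained from $B_i$ by replacing each monomial $m$ by $\langle m\rangle$. The *linearization* of $F$ is the pair $P,Q\in k[z,u,w]$ given by
$$
P-tQ=\sum_{i=1}^n z_i\ell_i+\sum_{j=1}^r w_je_j .
$$

**Theorem 1.2.** *The polynomials $P$ and $Q$ are coprime, $\deg P\le3$, and $Q$ is a quadratic form. There is a polynomial automorphism $(z,u,w)\mapsto(z,e,w')$ of $\mathbb A^{n+2r}$ over $k[t]$, which fixes the zero section, such that*
$$
P-tQ=F(z,t)+e_1w'_1+\dots+e_rw'_r. \tag{1.1}
$$

*Proof.* The bound on $\deg P$ is clear. We have $Q=\sum_{t\mid m_j}w_j\langle m_j/t\rangle$. This form has rank at least $4$, because $tz_1$ and $t^2z_1$ are among the $m_j$, so it is irreducible. The quadratic part of $P$ contains the monomial $w_1u_1$, which does not appear in $Q$. Hence $Q$ does not divide $P$.

The difference $e_j-u_j$ only involves $t,z,u_1,\dots,u_{j-1}$, and it vanishes at $z=u=0$. So $(z,u)\mapsto(z,e)$ is an automorphism over $k[t]$ which fixes the zero section.

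By induction on $j$, we have $u_j\equiv m_j$ modulo $(e_1,\dots,e_r)$. Therefore $\ell_i=B_i+\sum_jc_{ij}e_j$ for some $c_{ij}\in k[z,u,t]$. Formula (1.1) holds with $w'_j=w_j+\sum_iz_ic_{ij}$. ∎

## 2. Motivic setting

### 2.1. Grothendieck rings

Let $\hat\mu=\varprojlim\mu_N$. We denote by $\mathcal M^{\hat\mu}$ the Grothendieck ring of $k$-varieties with a good $\hat\mu$-action, localized at the class $\mathbb L$ of the affine line. It is isomorphic to the ring $\mathcal M^{\mathbb G_m}_{\mathbb G_m}$ used in [3, 13], by [6, Proposition 2.6].

### 2.2. Motivic volume

Let $K=\bigcup_Nk((t^{1/N}))$, with valuation $v$ such that $v(t)=1$, valuation ring $\mathcal O$ and maximal ideal $\mathfrak m$. A *semi-algebraic set* is a finite Boolean combination of sets $\{v(g)\ge v(h)\}$, where $g$ and $h$ are polynomials over $k((t))$.

**Theorem 2.1** ([9], [11, §2.5–2.6]). *There is a map $\operatorname{Vol}$ from semi-algebraic sets to $\mathcal M^{\hat\mu}$ which is additive, multiplicative and invariant under semi-algebraic bijections. It has the following properties.*

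1. *Let $\mathscr X$ be a smooth $\mathcal O$-model of a smooth $k((t))$-variety, such that the Galois action of $\hat\mu$ extends to a good action on $\mathscr X$. Then $\operatorname{Vol}\mathscr X(\mathcal O)=[\mathscr X_k]$.*
2. *We have $\operatorname{Vol}\mathcal O=\mathbb L$ and $\operatorname{Vol}\{0<v(x)<1\}=1-\mathbb L$. For $a\in\mathbb Q$, we have $\operatorname{Vol}\{v(x)>a\}=1$.*
3. *Let $g$ be a function on a smooth $k$-variety $Y$, and let $C\subset g^{-1}(0)$ be a subvariety. The set of $y\in Y(\mathcal O)$ with $g(y)=t$ and reduction in $C$ has for volume the Denef–Loeser nearby cycles of $g$ over $C$.*

The two usual conventions for the action differ by inversion in $\hat\mu$. This has no effect on our statements.

**Definition 2.2.** For $F\in k[z_1,\dots,z_n,t]$, we put
$$
\theta(F)=\operatorname{Vol}\{z\in\mathfrak m^n\mid F(z,t)=0\}-1=-\operatorname{Vol}\{z\in\mathfrak m^n\mid F(z,t)\ne0\}.
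$$

**Lemma 2.3.** *If $F(0,0)=0$ and $u,w$ are new variables, then $\theta(F+uw)=\mathbb L\,\theta(F)$.*

*Proof.* Let $Z\subset\mathfrak m^n$ be the zero set of $F$. The zeros of $F+uw$ in $\mathfrak m^{n+2}$ with $u=0$ form the set $Z\times\mathfrak m$, whose volume is $\operatorname{Vol}Z$.

The other zeros project bijectively onto the complement in $\mathfrak m^{n+1}$ of $\{(z,u)\mid u\in F(z,t)\mathcal O\}$. The latter set has volume $\operatorname{Vol}Z-\mathbb L\,\theta(F)$. So the whole zero set has volume $1+\mathbb L\,\theta(F)$. ∎

## 3. Motivic Milnor fibers of a rational function at an indeterminacy point in $\mathbb A^d_k$

### 3.1. Setting

Let $P$ and $Q$ be coprime polynomials in $d\geq2$ variables, and let $I$ be their common zero set. We consider $f=[P:Q]\colon\mathbb A^d\setminus I\to\mathbb P^1$. After a translation, the indeterminacy point under study is $\mathrm x=0$. The value $\infty$ is treated by exchanging $P$ and $Q$.

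### 3.2. Topological point of view

Let $k=\mathbb C$. A value $c$ is *typical* if, for all small $\varepsilon$, the map $f\colon B(0,\varepsilon)\setminus I\to\mathbb P^1$ is a trivial smooth fibration near $c$. The other values form $\mathscr B^{\rm top}_{f,0}$.

We say that $f$ has *isolated singularities* at $0$ if two conditions hold:

- the pair $(P,Q)$ defines a complete intersection with at most an isolated singularity at $0$;
- each $aP+bQ$, with $(a,b)\neq(0,0)$, has at most an isolated critical point at $0$.

We then denote by $\mu_c$ the Milnor number of $P-cQ$ at $0$, and by $\mu_{\rm gen}$ its generic value.

**Theorem 3.1** ([8, Theorems 1.10 and 1.14], [12]). *Assume that $f$ has isolated singularities at $0$. Then $\chi(F_{0,c})=\pm(\mu_c-\mu_{\rm gen})$, and $c$ is typical if and only if $\mu_c=\mu_{\rm gen}$.*

### 3.3. Motivic point of view

Let $g$ be a function on a variety $\overline X$. Guibert, Loeser and Merle [6, §3] define nearby cycles $S_g([Y\to\overline X])$, which are additive in $Y$. For $Y$ smooth and $p\colon Y\to\overline X$ proper, they are the direct image of the Denef–Loeser nearby cycles of $g\circ p$.

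Take for $\overline X$ the hypersurface $P=\tau Q$ of $\mathbb A^d\times\mathbb A^1$, and let $X$ be its open subset $\{Q\ne0\}$. For $c\in k$, the motive $S_{f,0,c}$ is the fiber at $(0,c)$ of $S_{\tau-c}([X\to\overline X])$. Its equivariant Euler characteristic gives $\chi(F_{0,c})$ and the monodromy zeta function [10, 13].

**Proposition 3.2.** *For $c\in k$, we have $S_{f,0,c}=\theta\big(P-(c+t)Q\big)$.*

*Proof.* By resolution of singularities, the Grothendieck group of varieties over a base is generated by smooth varieties which are proper over the base. We use this twice.

For $p\colon Y\to\overline X$, consider the volume of $\{y\in Y(K)\mid p(y)\in\mathfrak m^d\times\{c+t\}\}$. It is additive in $Y$. When $Y$ is smooth and $p$ is proper, it is the fiber of $S_{\tau-c}([Y\to\overline X])$ at $(0,c)$, by Theorem 2.1(3). So this holds for all $Y$. For $Y=X$ we obtain
$$
S_{f,0,c}=\operatorname{Vol}\{x\in\mathfrak m^d\mid P(x)=(c+t)Q(x),\ Q(x)\neq0\}.
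$$

In the same way, Theorem 2.1(1) gives $\operatorname{Vol}\{y\in Y(K)\mid p(y)\in\mathfrak m^d\}=[p^{-1}(0)]$ for any morphism $p\colon Y\to\mathbb A^d_k$. In particular $I(K)\cap\mathfrak m^d$ has volume $1$, and the result follows. ∎

**Theorem 3.3.** *Let $c\mapsto\alpha_c$ be a map from $k$ to $\mathcal M^{\hat\mu}$. The following conditions are equivalent.*

1. *We have $\alpha_c=0$ for all but finitely many $c$.*
2. *There are an integer $a\ge0$ and a rational function $f=P/Q$, with an indeterminacy point at $0$, such that*
$$
S_{f,0,c}=\mathbb L^a\alpha_c\qquad\text{for all }c\in k .
$$

*In (2), one can take $\deg P\le3$, $Q$ a quadratic form, and $f$ without critical point on $\{Q\ne0\}$.*

*Proof.* The implication (2)⇒(1) is [13, Theorem 7]. The converse is proved in section 5, in three steps. We first show that, up to a power of $\mathbb L$, every class is the volume of a subset of an open polydisc cut out by integrality conditions (Proposition 5.3). We then encode finitely many such sets in a single deformation (Proposition 5.5). Finally we linearize this deformation. ∎

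**Corollary 3.4.** *Let $k=\mathbb C$.*

1. *Every finite product $\prod_N(1-T^N)^{n_N}$, with $n_N\in\mathbb Z$, is the monodromy zeta function of a Milnor fiber $F_{0,0}$.*
2. *There is a rational function with $0\in\mathscr B^{\rm mot}_{f,0}$ such that $S_{f,0,0}$ has zero class in the Grothendieck ring of rational Hodge structures with monodromy.*

*Proof.* For (1), apply Theorem 3.3 to $\alpha_0=\pm\sum_Nn_N[\mu_N]$, where the sign depends on the convention for zeta functions. The factor $\mathbb L^a$ does not change the zeta function.

For (2), take $\alpha_0=[E]-[E']$ with the trivial action, where $E$ and $E'$ are isogenous, non-isomorphic elliptic curves without complex multiplication. Its rational Hodge realization is zero. By [5], an abelian variety with endomorphism ring $\mathbb Z$ is determined among abelian varieties by its class in $K_0(\mathrm{Var}_{\mathbb C})[\mathbb L^{-1}]$. So $\alpha_0\neq0$. ∎

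## 4. Comparison of bifurcation sets

In this section $k=\mathbb C$.

**Definition 4.1.** A deformation $F$ is *$\mu$-constant* if the Milnor number of $F(\cdot,c)$ at the origin is finite and independent of $c$, for $c$ near $0$. It is *motivically trivial* if $\theta(F)=0$.

**Theorem 4.2.** *The following assertions, each taken in all numbers of variables, are equivalent.*

1. *Every $\mu$-constant deformation is motivically trivial.*
2. *Every $\mu$-constant deformation $P-tQ$, with $\deg P\le3$ and $Q$ a quadratic form, is motivically trivial.*
3. *We have $\mathscr B^{\rm top}_{f,0}=\mathscr B^{\rm mot}_{f,0}$ for every rational function $f$ with isolated singularities at $0$.*

*Proof.* Let $F$ be $\mu$-constant, with Milnor number $\mu$ and linearization $(P,Q)$. Put $G=P-tQ$. The automorphism of Theorem 1.2 preserves $\mathfrak m^{n+2r}$. By (1.1) and Lemma 2.3, the deformation $G$ is $\mu$-constant and
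$$
\theta(G)=\mathbb L^r\theta(F). \tag{4.1}
$$
This proves that (1) and (2) are equivalent.

*(1) implies (3).* Let $f$ have isolated singularities. If $c$ is atypical, then $\chi(F_{0,c})\neq0$ by Theorem 3.1, so $S_{f,0,c}\ne0$.

If $c$ is typical, then $\mu_c=\mu_{\rm gen}$. When this number is positive, $P-(c+t)Q$ is a $\mu$-constant deformation, so it is motivically trivial. When it is zero, Hensel's lemma identifies the zero set of $P-(c+t)Q$ in $\mathfrak m^d$ with $\mathfrak m^{d-1}$. In both cases $S_{f,0,c}=0$ by Proposition 3.2.

*(3) implies (1).* Let $F$ and $G$ be as above, and denote by $x$ the $d=n+2r$ variables. The quotient $P/Q$ need not have isolated singularities, so we perturb it.

Fix $N>\max(3,2\mu)$. Choose forms $R_1$ and $R_2$, of degrees $N+1$ and $N$, which define smooth transverse hypersurfaces of $\mathbb P^{d-1}$. Put
$$
P'=P+R_1,\qquad Q'=Q+R_2,\qquad f'=P'/Q',\qquad G'=P'-tQ'.
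$$
The leading form of each member of the new pencil is a nonzero multiple of $R_1$ or $R_2$. So each member has finitely many critical points. The homogenizations of $P'$ and $Q'$ define a complete intersection which is smooth at infinity, and which therefore has finitely many singular points. Thus $f'$ has isolated singularities.

We now compare $G$ and $G'$. Let $\mathfrak n=(x)$, and let $J$ be the ideal generated by the $\partial G/\partial x_i$. The algebra $\mathbb C\{x,t\}/J$ is a complete intersection which is finite over $\mathbb C\{t\}$, so it is free of rank $\mu$. Since $G$ is $\mu$-constant, it is supported on the $t$-axis. The image of $\mathfrak n$ in this algebra is then nilpotent, and hence $\mathfrak n^\mu\subset J$.

By faithful flatness, the same inclusion holds in the henselian ring of algebraic power series. So $G'-G\in\mathfrak nJ^2$ in this ring. Tougeron's implicit function theorem [15] then gives algebraic power series $\delta_1,\dots,\delta_d\in\mathfrak nJ\subset\mathfrak n^2$ such that
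$$
G(x+\delta,t)=G'(x,t).
$$
The substitution $x\mapsto x+\delta$ is invertible and algebraic, so it induces a semi-algebraic bijection of $\mathfrak m^d$. Hence $G'$ is $\mu$-constant and $\theta(G')=\theta(G)$.

By Theorem 3.1, the value $0$ is typical for $f'$. Assertion (3) and Proposition 3.2 give $\theta(G')=0$, and we conclude by (4.1). ∎

**Example 4.3.** For $F=z^3+t^2z^2$, the monomials of Definition 1.1 are $z^2$, $tz$ and $t^2z$. The algorithm gives
$$
f=\frac{z(u_1+u_3)+w_1(u_1-z^2)+w_2u_2+w_3u_3}{w_2z+w_3u_2}.
$$
The polynomial $F$ has two zeros in $\mathfrak m$, so $\theta(F)=1$ and $S_{f,0,0}=\mathbb L^3$. Accordingly, $\mu_0=2$ and $\mu_{\rm gen}=1$.

**Example 4.4.** Some hypothesis on the singularities is needed in assertion (3). For $f=y^2/x^3$, the value $0$ is critical, hence atypical. The map $\rho\mapsto(\rho^2/t,\rho^3/t)$ is a bijection from $\{v(\rho)>1/2\}$ onto the curve $y^2=tx^3$ in $\mathfrak m^2$. Therefore $S_{f,0,0}=0$.

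## 5. Proof of Theorem 3.3

### 5.1. Volumes of domains

**Definition 5.1.** A *domain* is a set of the form
$$
W(g)=\{z\in\mathfrak m^n\mid g_1(z),\dots,g_l(z)\in\mathcal O\},\qquad g_i\in k[z,t,t^{-1}].
$$
We denote by $\Sigma\subset\mathcal M^{\hat\mu}$ the set of classes $\mathbb L^{-a}\operatorname{Vol}W$, where $W$ is a domain and $a\geq0$.

A product of domains is a domain, and $t\mathcal O$ is a domain of volume $\mathbb L$. So $\Sigma$ is stable under products. Moreover, if $\alpha\in\Sigma$, then $\mathbb L^a\alpha$ is the volume of a domain for every large $a$.

**Lemma 5.2.** *The set $\Sigma$ is stable under sums.*

*Proof.* Let $W(g)$ and $W(g')$ be two domains. Adding variables and zero functions does not change volumes. We may thus assume that they have the same $n$ and the same $l$.

Choose $M>0$ such that all $t^Mg_i$ and $t^Mg'_i$ lie in $k[z,t]$. Let $\sigma$ be a new variable and put $\rho=\sigma/t$. Consider the domain $W\subset\mathfrak m^{n+1}$ defined by the functions
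$$
t^{-M}\rho(\rho-1)\qquad\text{and}\qquad(1-\rho)g_i+\rho g'_i\quad(1\le i\le l).
$$
The first condition means that $\rho\in t^M\mathcal O$ or $\rho\in1+t^M\mathcal O$. Modulo $\mathcal O$, the other functions are equal to the $g_i$ in the first case, and to the $g'_i$ in the second. Hence
$$
\operatorname{Vol}W=\mathbb L\big(\operatorname{Vol}W(g)+\operatorname{Vol}W(g')\big).\qquad∎
$$

**Proposition 5.3.** *We have $\Sigma=\mathcal M^{\hat\mu}$.*

*Proof.* **Generators.** We call a $\mu_N$-variety $V$ *standard* if it has the form
$$
V=\{p_1=\dots=p_q=0\}\subset\mathbb A^n,
$$
where $\mu_N$ acts diagonally, the $p_j$ are semi-invariant, and their differentials are independent on $V$.

Standard varieties generate the equivariant Grothendieck group. By noetherian induction, it suffices to find a nonempty standard open subset in any affine $\mu_N$-variety $V$ whose irreducible components are permuted transitively.

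Embed such a $V$ in a diagonal representation, with codimension $q$. Its ideal has semi-invariant generators. Choose $q$ of them which generate the ideal at one generic point of $V$. By semi-invariance, they do so at every generic point. So there is an invariant polynomial $h$, not identically zero on $V$, such that on $\{h\ne0\}$ these $q$ equations define $V$ and have independent differentials along $V$. It remains to add an invariant coordinate $x_0$ and the equation $x_0h=1$.

**Standard classes belong to $\Sigma$.** Let $V$ be standard. Represent the weights of the coordinates $x_i$ by positive integers $a_i$. Choose positive integers $b_j$ such that $p_j$ has weight $-b_j$ modulo $N$. Put $s=t^{1/N}$ and $x_i=s^{-a_i}z_i$. The functions
$$
x_i^N\quad(1\le i\le n),\qquad y_j=s^{-b_j}p_j(x)\quad(1\le j\le q)
$$
belong to $k[z,t,t^{-1}]$, so they define a domain $W$. Since $a_i>0$, the condition $x_i\in\mathcal O$ implies $z_i\in\mathfrak m$. Therefore $W=\mathscr X(\mathcal O)$, where
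$$
\mathscr X=\{p_j(x)=s^{b_j}y_j,\ 1\le j\le q\}\subset\mathbb A^{n+q}_{\mathcal O}.
$$

This scheme is smooth over $\mathcal O$ by the Jacobian criterion. Its generic fiber is the affine space with coordinates $z$, and its special fiber is $V\times\mathbb A^q$. The Galois group fixes the $z_i$ and the $y_j$, and acts on $x_i$ through $s^{-a_i}$. By Theorem 2.1(1), we get $\operatorname{Vol}W=\mathbb L^q[V]$, with the given action or its inverse according to the convention. The inverse action is also standard, so $\Sigma$ contains all standard classes.

**The class $-1$ belongs to $\Sigma$.** Consider the domain
$$
W_0=\{(x,y)\in\mathfrak m^2\mid t^{-2}(xy-t)\in\mathcal O\}.
$$
The map $(x,y)\mapsto(x,t^{-2}(xy-t))$ is a bijection from $W_0$ onto $\{0<v(x)<1\}\times\mathcal O$. So $1-\mathbb L\in\Sigma$.

The curve $\{x(x-1)y=1\}$ is standard, and its class is $\mathbb L-2$. By Lemma 5.2,
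$$
-1=(1-\mathbb L)+(\mathbb L-2)\in\Sigma .
$$
Thus $\Sigma$ is a subring which contains $\mathbb L^{-1}$ and all standard classes. ∎

### 5.2. From domains to deformations

**Lemma 5.4.** *Let $W$ be a domain. There is a polynomial $H(\zeta,t)$ such that $H(0,t)$ is a power of $t$ and $\theta(H)=-\operatorname{Vol}W$.*

*Proof.* Write $W=W(g)$, and take $\zeta=(z,y_1,\dots,y_l)$. For $M$ large, put
$$
H=t^M\Big(1-\sum_{i=1}^l y_ig_i(z)\Big).
$$
If $z\in W$ and $y\in\mathfrak m^l$, then $\sum_i y_ig_i(z)\in\mathfrak m$. So $H$ has no zero above $W$.

If $z\in\mathfrak m^n\setminus W$, let $i$ be the first index for which $v(g_i(z))$ is minimal. This valuation is negative. For any choice of the other $y_j$ in $\mathfrak m$, the equation $H=0$ has exactly one solution $y_i$, and this solution lies in $\mathfrak m$.

The zero set of $H$ is thus in semi-algebraic bijection with $(\mathfrak m^n\setminus W)\times\mathfrak m^{l-1}$. Its volume is $1-\operatorname{Vol}W$. ∎

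**Proposition 5.5.** *Let $c\mapsto\alpha_c$ have finite support. There are an integer $b\geq0$ and a deformation $F$ such that*
$$
\theta\big(F(\cdot,c+t)\big)=\mathbb L^b\alpha_c\qquad\text{for all }c\in k,
$$
*and such that the total differential $dF$ vanishes on $\{F=0\}$.*

*Proof.* Let $c_1,\dots,c_m$ be distinct values containing the support. By Proposition 5.3, there are an integer $b$ and domains $W_i$ with $\operatorname{Vol}W_i=\mathbb L^b\alpha_{c_i}$. Let $H_i(\zeta_i,t)$ be the corresponding polynomials of Lemma 5.4, written in disjoint sets of variables $\zeta_i$.

Put $\pi(t)=\prod_i(t-c_i)$. With one more variable $\sigma$, we define
$$
F=\Big(\sigma\,\big(\sigma-\pi(t)\big)\prod_{i=1}^mH_i(\zeta_i,t-c_i)\Big)^2 .
$$
This is a deformation because $\sigma^2$ divides it. Its differential vanishes on its zero set because it is a square.

Fix $c\in k$. In the open polydisc, the set where $F(\cdot,c+t)\neq0$ is the product of the set
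$$
A_c=\{\sigma\in\mathfrak m\mid\sigma\ne0,\ \sigma\ne\pi(c+t)\}
$$
and of the sets $\{H_i(\zeta_i,c-c_i+t)\neq0\}$. We distinguish two cases.

- Assume that $c$ is none of the $c_i$. Then $\pi(c+t)$ is a unit, and $A_c=\mathfrak m\setminus\{0\}$ has volume $0$. So $\theta(F(\cdot,c+t))=0$.
- Assume that $c=c_j$. Then $A_c$ is $\mathfrak m$ minus two points, and has volume $-1$. For $i\ne j$, the function $H_i(\zeta_i,c_j-c_i+t)$ takes unit values, so its factor has volume $1$. The factor of index $j$ has volume $\operatorname{Vol}W_j$. So $\theta(F(\cdot,c+t))=\operatorname{Vol}W_j$. ∎

### 5.3. End of the proof

Let $F$ be given by Proposition 5.5. Let $(P,Q)$ be its linearization, and put $f=P/Q$. By Theorem 1.2, these polynomials are coprime, $\deg P\le3$, and $Q$ is a quadratic form.

Substitute $c+t$ for $t$ in the automorphism of Theorem 1.2. It is still defined over $k[t]$ and it fixes the origin, so it preserves the open polydisc. Proposition 3.2, formula (1.1) and Lemma 2.3 give
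$$
S_{f,0,c}=\theta\big(P-(c+t)Q\big)=\mathbb L^r\,\theta\big(F(\cdot,c+t)\big)=\mathbb L^{r+b}\alpha_c .
$$

It remains to exclude critical points. Suppose that $x$ is a critical point of $f$ with $Q(x)\ne0$, and let $c=f(x)$. At $(x,c)$, the function $G=P-tQ$ vanishes and $dG=-Q(x)\,dt$.

Read this in the coordinates $(z,e,w',t)$ of formula (1.1). The vanishing of the derivatives in $e$ and $w'$ gives $e=w'=0$, so $F=0$ at this point. Then $dF=0$, and hence $dG=0$. This contradicts $Q(x)\neq0$. ∎
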